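\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{tikz}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathcal N}
\newcommand{\X}{\mathcal X}
\newcommand{\Dhat}{\widehat{\mathcal D}}
\newcommand{\TC}{\mathcal{TC}}
\newcommand{\Rev}{\operatorname{Rev}}

\title{Root deletion and the symmetry of\\ Young tableaux with walls and holes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lin, Liu, and Liu recently discovered a weighted symmetry for three-row Young tableaux with walls and holes, which contains the Fuchs--Yu identity and so implies the Pons--Batle conjecture. We give a short proof of this symmetry. Deleting a root from a decorated binary network yields the same recurrence as deleting the largest entry from a tableau, and the networks are symmetric under reversal of their edges. The argument also produces an explicit involution.
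\end{abstract}

\noindent{\small {\it 2020 Mathematics subject classification}: 05A15; 05A19; 05C30.}

\noindent{\small {\it Keywords}: Young tableaux; Tree-child networks; Symmetry; Root deletion.}

\section{Introduction}

A \emph{tree-child network} is a rooted binary phylogenetic network in which no nonleaf vertex has only reticulation vertices as children. Write $\TC_{n,k}$ for the set of those with $k$ reticulation vertices and with leaves labeled by $[n]:=\{1,\ldots,n\}$. In 2021, Pons and Batle~\cite{PB} conjectured that
\begin{equation}\label{eq:PB}
|\TC_{n,k}|=\frac{n!}{(n-k)!}\,a_{n-1,k},
\end{equation}
where $a_{n,k}$ counts certain words or, equivalently, certain \emph{Young tableaux with walls} in the sense of Banderier, Marchal, and Wallner~\cite{BMW}. Chang, Fuchs, Liu, Wallner, and Yu~\cite[Theorem~3.4]{CFLWY} proved that $2^{n-k}|\TC_{n+1,k}|=(n+1)!\,b_{n,k}$, where $b_{n,k}$ counts a second family of such tableaux. This turns~\eqref{eq:PB} into the \emph{Fuchs--Yu identity}
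\begin{equation}\label{eq:FY}
2^{n-k}a_{n,k}=(n-k+1)!\,b_{n,k}.
\end{equation}

The first proof of~\eqref{eq:FY} is due to Lin, Liu, Liu, Liu, and Xin~\cite{LLLLX}. Since then, Yu and Zhang~\cite{YZ} have proved~\eqref{eq:PB} by splitting tree-child networks at the root, Pons Viver~\cite{PV} has proved it bijectively, and Jiahang Liu~\cite{JL} has derived~\eqref{eq:FY} from a differential equation for weighted lattice paths. Our subject is a more general identity, which concerns the following tableaux of Liu, Wallner, and Yu~\cite{LWY}.

\begin{definition}
Let $0\le k,\ell\le n$. Take a middle row of $n$ cells. Put a top cell above each of the first $k$ of them and a bottom cell below any $\ell$ of them; the other $n-\ell$ bottom positions are \emph{holes}. A \emph{Young tableau with walls and holes of type $(n,k,\ell)$} is such a shape filled with $1,\ldots,n+k+\ell$, each used once, so that the entries increase to the right in the top and middle rows and upward in every column. Bottom entries are separated by \emph{walls}, that is, they are not compared with one another. The number of these tableaux is denoted by $d_{n,k,\ell}$.
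\end{definition}

The two families above are the extreme cases $a_{n,k}=d_{n,k,n}$ and $b_{n,k}=d_{n,n,k}$. Thus~\eqref{eq:FY} is the case $\ell=n$ of the next theorem.

\begin{theorem}[Lin, Liu, and Liu {\cite[Theorem~1.2]{LLL}}]\label{thm:main}
For $n\ge0$ and $0\le k,\ell\le n$,
\[
2^{\ell}(n-\ell+1)!\,d_{n,k,\ell}=2^{k}(n-k+1)!\,d_{n,\ell,k}.
\]
\end{theorem}

To our knowledge, the only previous proofs of Theorem~\ref{thm:main} are the two in~\cite{LLL}. We give a third, which consists in checking that the decorated binary networks of~\cite{LLL} obey the standard recurrence for the tableaux. It compares with the earlier proofs as follows.
\begin{itemize}
\item The algebraic proof in~\cite{LLL} needs a second recurrence, established by an induction on its defect. This takes closed formulas for $k=0$ and $\ell=0$ and separate computations for $k=n$ and $\ell=n$. We use one recurrence and the single initial value $d_{0,0,0}=1$.
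\item The bijective proof in~\cite{LLL} builds a network entry by entry through digraphs that need not be networks. To invert this, it introduces an edge postorder, shows that four edge types are stable during the construction, and verifies the column condition by a counting argument. We need none of these steps.
\end{itemize}

The networks and the idea of reversing them are due to Lin, Liu, and Liu, and the tableau recurrence is~\cite[Lemma~10]{LWY}. What we add is the link between them, Lemma~\ref{lem:network}. Its method has precedents. Counting acyclic digraphs by removing sources goes back to Robinson~\cite{Rob}, and Genitrini, P\'epin, and Viola~\cite{GPV} remove one source at a time from ordered acyclic graphs. Our case~(c) is a form of R\'emy's insertion~\cite{Remy}. The root splits of~\cite{YZ,PV} cut a network into two single-rooted pieces and lead to convolutions, whereas deleting one root among several gives a linear recurrence.

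{\bf Organization.} Sec.~\ref{sec:proof} contains the complete proof of Theorem~\ref{thm:main} and relies on no cited result. In Sec.~\ref{sec:involution} we read off an involution from that proof.

\section{A short proof of Theorem~\ref{thm:main}}\label{sec:proof}

Put
\[
G_{n,k,\ell}:=2^{\ell}(n-\ell+1)!\,d_{n,k,\ell}\qquad(0\le k,\ell\le n),
\]
and let $d_{n,k,\ell}=G_{n,k,\ell}=0$ for all other triples. We have to show that $G_{n,k,\ell}=G_{n,\ell,k}$. We begin with the known recurrence.

\begin{lemma}\label{lem:tableau}
For $n\ge1$ and $0\le k,\ell\le n$,
\begin{equation}\label{eq:rec}
G_{n,k,\ell}=G_{n,k-1,\ell}+(n-\ell+1)\,G_{n-1,k,\ell}+2(n+k+\ell-1)\,G_{n-1,k,\ell-1}.
\end{equation}
\end{lemma}

\begin{proof}
The largest entry $m=n+k+\ell$ of a tableau ends the top or the middle row and has no cell above it. There are three cases.
\begin{enumerate}[label=(\alph*)]
\item It ends the top row. Erasing its cell leaves an arbitrary tableau of type $(n,k-1,\ell)$.
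\item It ends the middle row, above a hole. Erasing the last column leaves an arbitrary tableau of type $(n-1,k,\ell)$.
\item It ends the middle row, above an entry $b$. Erasing the last column and lowering the entries greater than $b$ by one leaves an arbitrary tableau of type $(n-1,k,\ell-1)$. Since $b$ is compared only with $m$, it can be any element of $[m-1]$.
\end{enumerate}
Hence $d_{n,k,\ell}=d_{n,k-1,\ell}+d_{n-1,k,\ell}+(m-1)\,d_{n-1,k,\ell-1}$, which is~\eqref{eq:rec} divided by $2^\ell(n-\ell+1)!$.
\end{proof}

\begin{definition}[{\cite[Definition~3.4]{LLL}}]
A \emph{decorated binary network}, or simply a \emph{network}, is a finite nonempty acyclic directed multigraph, possibly disconnected, in which every vertex is of one of four kinds:
\begin{center}
\begin{tabular}{lcl}
kind & (indegree, outdegree) & decoration\\ \hline
\emph{root} & $(0,1)$ & the roots are labeled $1,2,\ldots$\\
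\emph{leaf} & $(1,0)$ & the leaves are labeled $1,2,\ldots$\\
\emph{tree vertex} & $(1,2)$ & its outgoing edges are marked $L$ and $R$\\
\emph{reticulation} & $(2,1)$ & its incoming edges are marked $L$ and $R$
\end{tabular}
\end{center}
A mark belongs to one end of an edge, so an edge may carry two marks. A network has \emph{type $(n,k,\ell)$} if it has $k$ tree vertices, $\ell$ reticulations, $n-k+1$ roots, and $n-\ell+1$ leaves. Let $\N_{n,k,\ell}$ be the set of such networks, up to isomorphisms preserving labels and marks.
\end{definition}

Every network has a root and a leaf, so $\N_{n,k,\ell}$ is empty unless $0\le k,\ell\le n$. Summing outdegrees shows that a network of type $(n,k,\ell)$ has $n+k+\ell+1$ edges.

Moreover, a network has no nontrivial automorphism. Indeed, an automorphism fixes the edge leaving each root. If it fixes an edge entering a vertex, then it fixes the edges leaving that vertex, because it preserves marks. Finally, every edge lies on a directed path from a root.

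\begin{lemma}\label{lem:network}
For $n\ge1$ and $0\le k,\ell\le n$,
\[
|\N_{n,k,\ell}|=|\N_{n,k-1,\ell}|+(n-\ell+1)\,|\N_{n-1,k,\ell}|+2(n+k+\ell-1)\,|\N_{n-1,k,\ell-1}|.
\]
\end{lemma}

\begin{proof}
Given a network of type $(n,k,\ell)$, let $r$ be the root with the largest label $q=n-k+1$, and let $v$ be its child. Delete $r$ and its edge, and proceed according to the kind of $v$; see Fig.~\ref{fig:cases}. Labels and marks that are not mentioned are kept.
\begin{enumerate}[label=(\alph*)]
\item \emph{$v$ is a tree vertex.} Split $v$ into two roots, with root $q$ taking the edge marked $L$ and root $q+1$ the edge marked $R$. The result has type $(n,k-1,\ell)$.

Conversely, any network of this type has $q+1\ge2$ roots. Merge roots $q$ and $q+1$ into one vertex, mark their edges $L$ and $R$ respectively, and attach a new root $q$ to that vertex.

\item \emph{$v$ is a leaf.} Record its label $i\in[n-\ell+1]$, delete it, and lower the leaf labels greater than $i$ by one. The result is nonempty since $n\ge1$, and it has type $(n-1,k,\ell)$.

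Conversely, given any network of this type and any $i\in[n-\ell+1]$, raise the leaf labels that are at least $i$ by one, and add an edge from a new root $q$ to a new leaf $i$.

\item \emph{$v$ is a reticulation.} Record the mark $\alpha\in\{L,R\}$ that the deleted edge had at $v$. Replace the remaining path $x\to v\to y$ by one edge $e$ from $x$ to $y$, keeping any marks at $x$ and $y$. The result has type $(n-1,k,\ell-1)$ and a distinguished edge $e$.

Conversely, given any network of this type, any edge $e$ and any $\alpha$, subdivide $e$ by a new vertex $v$ and attach a new root $q$ to $v$. At $v$, give the edge from this root the mark $\alpha$ and the other incoming edge the opposite mark. There are $n+k+\ell-1$ choices of $e$, and they are inequivalent because there is no nontrivial automorphism.
\end{enumerate}
All these operations preserve acyclicity. Indeed, subdividing an edge or undoing a subdivision does not affect the existence of a directed cycle, and no such cycle passes through a root or through a vertex whose only parent is a root. In each case the two operations are mutually inverse, and the three cases give the three terms.
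\end{proof}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[x=0.85cm,y=0.85cm,font=\small,>=stealth,
  dot/.style={circle,fill,inner sep=1.3pt}]
% case (a)
\node[dot,label=above:$q$] (ar) at (0,2) {};
\node[dot,label=above right:$v$] (av) at (0,1.1) {};
\node[dot] (ax) at (-0.7,0) {};
\node[dot] (ay) at (0.7,0) {};
\draw[->] (ar)--(av);
\draw[->] (av)--node[pos=0.3,left] {$L$} (ax);
\draw[->] (av)--node[pos=0.3,right] {$R$} (ay);
\node at (1.5,1) {$\longleftrightarrow$};
\node[dot,label=above:$q$] (a1) at (2.5,2) {};
\node[dot,label=above:{$q+1$}] (a2) at (3.7,2) {};
\node[dot] (a3) at (2.5,0) {};
\node[dot] (a4) at (3.7,0) {};
\draw[->] (a1)--(a3);
\draw[->] (a2)--(a4);
\node at (1.5,-1) {(a)};
% case (b)
\node[dot,label=above:$q$] (br) at (6.2,2) {};
\node[dot,label=below:$i$,label=left:$v$] (bv) at (6.2,0) {};
\draw[->] (br)--(bv);
\node at (7.2,1) {$\longleftrightarrow$};
\node at (8.2,1) {$i$};
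\node at (7.2,-1) {(b)};
% case (c)
\node[dot,label=above:$x$] (cx) at (10.3,2) {};
\node[dot,label=above:$q$] (cr) at (11.7,2) {};
\node[dot,label=left:$v$] (cv) at (11,0.9) {};
\node[dot,label=below:$y$] (cy) at (11,0) {};
\draw[->] (cx)--(cv);
\draw[->] (cr)--node[pos=0.7,right] {$\alpha$} (cv);
\draw[->] (cv)--(cy);
\node at (12.7,1) {$\longleftrightarrow$};
\node[dot,label=above:$x$] (c1) at (14,2) {};
\node[dot,label=below:$y$] (c2) at (14,0) {};
\draw[->] (c1)--node[left] {$e$} (c2);
\node at (14.8,1) {$\alpha$};
\node at (12.7,-1) {(c)};
\end{tikzpicture}
\caption{Deleting the root with the largest label $q$.}\label{fig:cases}
\end{figure}

The theorem now follows at once.

\begin{proof}[{\bf Proof of Theorem~\ref{thm:main}}]
The only network of type $(0,0,0)$ is a single edge, so $|\N_{0,0,0}|=1=G_{0,0,0}$. By Lemmas~\ref{lem:tableau} and~\ref{lem:network} and induction on $n+k$, we have $G_{n,k,\ell}=|\N_{n,k,\ell}|$ for all triples.

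Let $\Rev$ reverse all edges of a network, leaving labels and marks in place. It exchanges roots with leaves and tree vertices with reticulations, so it is an involution that maps $\N_{n,k,\ell}$ onto $\N_{n,\ell,k}$. Therefore $G_{n,k,\ell}=G_{n,\ell,k}$.
\end{proof}

\begin{example}
There are $28$ networks of type $(2,1,1)$, drawn in~\cite[Appendix~A]{LLL}. The child of root $2$ is a tree vertex in $12$ of them, a leaf in $4$, and a reticulation in $12$. These are the three terms $G_{2,0,1}$, $2G_{1,1,1}$, and $6G_{1,1,0}$ of~\eqref{eq:rec}.
\end{example}

\begin{remark}
Deleting the leaf with the largest label is the reverse image of Lemma~\ref{lem:network}. For $n\ge1$ and $0\le k,\ell\le n$, it gives
\[
G_{n,k,\ell}=G_{n,k,\ell-1}+(n-k+1)\,G_{n-1,k,\ell}+2(n+k+\ell-1)\,G_{n-1,k-1,\ell}.
\]
This explains the second recurrence~\cite[Lemma~2.2]{LLL}, which is the main step of the algebraic proof there.
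\end{remark}

\section{An involution from root deletion}\label{sec:involution}

Both lemmas were proved by reversible operations, so they also yield the bijective form of the symmetry~\cite[Theorem~3.3]{LLL}.

\begin{definition}[{\cite[Definition~3.1]{LLL}}]
To \emph{decorate} a tableau of type $(n,k,\ell)$, attach a letter $L$ or $R$ to each bottom cell, and label the holes together with one extra symbol $\star$ bijectively by $[n-\ell+1]$. The decorated tableaux of this type form a set $\Dhat_{n,k,\ell}$ of size $G_{n,k,\ell}$.
\end{definition}

\begin{theorem}
There is an explicit involution $\Phi$ on decorated tableaux that maps $\Dhat_{n,k,\ell}$ onto $\Dhat_{n,\ell,k}$ for all $0\le k,\ell\le n$.
\end{theorem}

\begin{proof}
For $n\ge1$ and $0\le k,\ell\le n$, each of the families $\X=\Dhat$ and $\X=\N$ admits a bijection
\begin{equation}\label{eq:sets}
\begin{aligned}
\X_{n,k,\ell}\ \longrightarrow\ \X_{n,k-1,\ell}
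&\ \sqcup\ \bigl([n-\ell+1]\times\X_{n-1,k,\ell}\bigr)\\
&\ \sqcup\ \bigl(\{L,R\}\times[n+k+\ell-1]\times\X_{n-1,k,\ell-1}\bigr).
\end{aligned}
\end{equation}
For decorated tableaux, follow the proof of Lemma~\ref{lem:tableau}. In case~(b), record the label of the erased hole and lower the larger labels of the holes and of $\star$ by one. In case~(c), record the letter and the entry $b$ of the erased bottom cell.

For networks, follow the proof of Lemma~\ref{lem:network}, recording $i$ in case~(b), and $\alpha$ and the rank of $e$ in case~(c). Any ordering of the edges that is invariant under isomorphism will serve to define the rank. For instance, encode a directed path from a root by the label of that root followed by one digit for each edge after the first: $1$ if the edge leaves a tree vertex with mark $R$, and $0$ otherwise. The code determines the path. Give each edge the lexicographically least code of a path ending with it, and order the edges by these codes.

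Now define $\Theta:\Dhat_{n,k,\ell}\to\N_{n,k,\ell}$ recursively. For $n=0$, both sets have one element. For $n\ge1$, apply~\eqref{eq:sets} to the decorated tableau, apply $\Theta$ to the smaller tableau while keeping the recorded data, and apply the inverse of~\eqref{eq:sets} for networks. By induction on $n+k$, the map $\Theta$ is a bijection. Hence $\Phi=\Theta^{-1}\circ\Rev\circ\,\Theta$ is an involution with the required property.
\end{proof}

\medskip
\noindent\textbf{Declaration of AI Use.} This paper was written by an AI system.

\end{document}
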